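# Short proofs of the homology theorems for graph induced complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey, Fan and Wang proved that the graph induced complex on a very sparse subsample has the same first homology as the Rips complex on the full sample. We prove this theorem, with the same sharp constant, from two identities for one linear operator on 1-chains. The proof uses only the definition of simplicial homology. The same operator gives their theorems for manifolds and surfaces under weaker hypotheses. We also prove their theorem on compact sets directly. No reconstruction theorem for Rips or Čech complexes is used.

## 1. Background and results

### Definitions

Homology has coefficients in $\mathbb Z_2$. Let $K$ be a finite simplicial complex with vertex set $P$. Let $Q\subseteq P$, and let $\nu:P\to Q$ fix $Q$ pointwise. The *graph induced complex* is
$$G=\nu(K)=\{\nu(\sigma):\sigma\in K\}.$$
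We call the points of $Q$ *landmarks* and the sets $\nu^{-1}(q)$ *cells*. Write $h:C_*(K)\to C_*(G)$ for the chain map induced by $\nu$. It is onto in every degree, because each $\sigma$ has a face that $\nu$ maps bijectively onto $\nu(\sigma)$.

A finite subset of a metric space is a *$\delta$-sample* if every point of the space is within $\delta$ of it. It is *$\delta$-sparse* if its points are pairwise at least $\delta$ apart.

In [DFW], $P\subset\mathbb R^n$ and $K$ is the Rips complex $\mathcal R^\alpha(P)$, whose simplices are the subsets of diameter at most $\alpha$. The map $\nu$ sends each point to a nearest landmark. Distance is either Euclidean or the *graph metric*, that is, shortest-path distance in the 1-skeleton of $K$.

The length of a 1-chain is the sum of the lengths of its edges. The *homological loop feature size* $\operatorname{hlfs}(K)$ is half the least length of a non-bounding 1-cycle, or $\infty$ if there is none.

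**Ties.** In the graph metric, ties between nearest landmarks are broken by a fixed order on $Q$, as in the construction algorithm of [DFW, §2]. In fact any rule that makes the cells connected will do. The proofs in [DFW] also need connected cells, and Section 2 shows that some such convention is necessary. Euclidean ties may be broken arbitrarily.

### The main theorem

We take the main theorem of [DFW] to be the first result in its abstract: inference of $H_1$ from a very lean subsample. Theorem numbers refer to the arXiv version.

**Theorem A** ([DFW, Theorem 4.3] when $K=\mathcal R^\alpha(P)$). *Let $K$ be a finite simplicial complex with edge lengths in $(0,\alpha]$. Let $Q$ be a $\delta$-sample of $P$ and $\nu$ the nearest-landmark map, both for the graph metric. If*
$$\delta<\tfrac12\operatorname{hlfs}(K)-\tfrac12\alpha,$$
*then $h_*:H_1(K)\to H_1(G)$ is an isomorphism.*

We also prove the other three homology theorems of that paper. Two of them are contained in the next statement, and the third is contained in Theorem C of Section 4.

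**Theorem B.** *Let $M\subset\mathbb R^n$ be a compact set of reach at least $\rho>0$, and let $P\subseteq M$ be a Euclidean $\varepsilon$-sample. Let $K=\mathcal R^\alpha(P)$, where $0<4\varepsilon\le\alpha$ and $\alpha+2\delta<\rho$. Suppose that either*

1. *$Q$ is a $\delta$-sample of $P$ in the graph metric, or*
2. *$Q$ is a $\delta$-sparse $\delta$-sample of $P$ in the Euclidean metric, and $8\varepsilon\le\delta\le\frac2{27}\rho$.*

*Let $\nu$ be the nearest-landmark map for that metric. Then $h_*:H_1(K)\to H_1(G)$ is an isomorphism.*

Case 1 contains [DFW, Theorem 4.2], which assumes a smooth manifold and $4\varepsilon\le\alpha,\delta\le\frac13\sqrt{3/5}\,\rho$. Case 2 contains [DFW, Theorem 3.5], which assumes a smooth surface in $\mathbb R^3$, the same range of $\delta$, and $12\varepsilon\le\alpha\le\frac2{27}\rho$.

### Previous proofs and what is new

The simplest earlier proofs that I know are those of [DFW].

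Their proof of Theorem A obtains surjectivity by lifting paths. For injectivity it reduces to cycles lying over the boundary of one triangle. It cuts these into subpaths over single edges, and cuts those into one-coloured and two-coloured pieces. An auxiliary claim straightens the pieces, which are then reassembled into short cycles called diamonds.

Their Theorems 3.5 and 4.2 use a different injectivity argument, resting on a theorem of Dey and Wang [DW] about Rips complexes of manifolds. Theorem 3.5 also needs the connectedness of restricted Voronoi cells and an appendix on nested cones.

Among later related results, Dey, Mémoli and Wang [DMW] prove $H_1$-surjectivity for nerves of path-connected covers and study which classes survive. Shewchuk [S] proves that restricted Voronoi cells of dense samples of manifolds are balls in every dimension. Neither result is needed here.

The contributions of this paper are as follows.

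- **A proof of Theorem A with no cutting or reassembly of cycles.** The diamonds of [DFW] arise by applying one linear operator to the evident spanning set of $\ker h$. The same operator gives surjectivity.
- **One argument for all three $H_1$ theorems.** Its only outside geometric input is two basic properties of reach.
- **A stronger Euclidean theorem.** A convexity argument replaces both the nested cones and the topology of restricted Voronoi cells. It works in every dimension and codimension, and it lowers $12\varepsilon$ to $4\varepsilon$.

The Delaunay inclusion [DFW, Theorem 3.6] follows as Corollary 5. I do not revisit the surface extraction algorithm [DFW, Theorem 3.8] that is built on it.

## 2. Proof of the main theorem

For each $p\in P$, choose a path $\gamma_p$ in $K$ from $p$ to $\nu(p)$, regarded as a 1-chain. Define a linear map $T:C_1(K)\to C_1(K)$ on edges by
$$T(ab)=\gamma_a+ab+\gamma_b .$$
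This is the classical construction of fundamental cycles, with several base points instead of one.

Extend $p\mapsto\gamma_p$ linearly to $\gamma:C_0(K)\to C_1(K)$, and regard $C_0(G)$ as a subspace of $C_0(K)$. Then $T=\mathrm{id}+\gamma\partial$ and $\partial\gamma=\mathrm{id}+h$. Hence
$$Tz=z\ \text{ for every cycle } z,\qquad\qquad \partial T=h\partial=\partial h. \tag{1}$$

Define a *diamond* to be a chain of one of the following forms, where $e,e'$ are edges of $K$:
$$T(e)\ \text{ with } he=0,\qquad\qquad T(e+e')\ \text{ with } he=he'\neq0 .$$
By (1), diamonds are cycles.

**Lemma 1.**

*(a) If every diamond bounds in $K$, then $h_*$ is injective on $H_1$.*

*(b) If every cell spans a connected subgraph of $K$, then $h_*$ is surjective on $H_1$.*

*Proof.* (a) The map $h$ sends each edge to an edge or to $0$. So its kernel in $C_1(K)$ is spanned by the chains $e$ and $e+e'$ above, and $T(\ker h)$ consists of boundaries.

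Let $z$ be a cycle such that $hz$ bounds. Since $h$ is onto, $hz=\partial hc$ for some $c\in C_2(K)$. Then $z+\partial c$ is a cycle in $\ker h$. By (1) it equals $T(z+\partial c)$, so it bounds. Hence $z$ bounds.

(b) Choose each $\gamma_p$ inside the cell of $p$. Then $h\gamma=0$, so $hT=h$. Any 1-cycle of $G$ can be written as $hc$ with $c\in C_1(K)$. By (1), $Tc$ is a cycle, and $hTc=hc$. ∎

**Proof of Theorem A.** Take each $\gamma_p$ to be a shortest path. Every $T(e)$ has length at most $2\delta+\alpha$. So every diamond has length at most $4\delta+2\alpha<2\operatorname{hlfs}(K)$, and therefore bounds.

Let $x$ be a vertex of $\gamma_p$. A landmark preferred to $\nu(p)$ at $x$, by being closer or by being equally close and earlier, would also be preferred at $p$. So $\nu(x)=\nu(p)$, and the cells are connected. Apply Lemma 1. ∎

This completes the proof of the main theorem. Two examples in the plane, both with $K=\mathcal R^1(P)$, show that its hypotheses are needed.

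*The inequality must be strict.* Let $P$ be the vertices of a regular hexagon of side $1$, and let $Q$ be two opposite vertices. Then $K$ is a 6-cycle, $\operatorname{hlfs}(K)=3$, and $\delta=1$ gives equality. But $G$ is a single edge.

*Ties cannot be arbitrary.* Let $P$ consist of the landmarks $q_1=(0,1)$, $q_2=(-1,0)$, $q_3=(0,-1)$ and the points $p_i=(i-1,0)$ for $i=1,2,3$. Then $K$ is a tree, so $\operatorname{hlfs}(K)=\infty$. Each $p_i$ is at graph distance $i$ from all three landmarks. The choice $\nu(p_i)=q_i$ makes $G$ a hollow triangle.

## 3. Manifolds and surfaces

Let $M$, $\rho$ and the $\varepsilon$-sample $P$ be as in Theorem B. Put $U=\{x:\operatorname{dist}(x,M)<\rho\}$, and write $B(x,r)$ for a closed ball. We use two standard facts [F, Theorem 4.8].

- The nearest-point projection $\pi:U\to M$ is well defined and continuous.
- If $x\in U\setminus M$ and $y=\pi(x)$, then the open ball of radius $\rho$ centred at $o=y+\rho\frac{x-y}{|x-y|}$ misses $M$.

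For $x\in U$, let $f(x)$ be a point of $P$ nearest to $\pi(x)$. Thus $|f(x)-\pi(x)|\le\varepsilon$, and $f$ fixes $P$. We first recall the standard estimate for chords.

**Lemma 2.** *If $a,b\in M$, $|a-b|\le\rho$ and $x=(1-t)a+tb$ with $0\le t\le 1$, then*
$$|f(x)-x|\le\varepsilon+t(1-t)|a-b|^2/\rho .$$

*Proof.* Let $\eta=\operatorname{dist}(x,M)\le\rho/2$, so that $|f(x)-x|\le\varepsilon+\eta$. If $\eta>0$, then with $o$ as above,
$$(\rho-\eta)^2=|o-x|^2=(1-t)|o-a|^2+t|o-b|^2-t(1-t)|a-b|^2\ \ge\ \rho^2-t(1-t)|a-b|^2 .$$
Hence $\eta\rho\le\eta(2\rho-\eta)\le t(1-t)|a-b|^2$. ∎

The next lemma will fill the diamonds. Its proof is the usual simplicial approximation argument: subdivide, then move the vertices to sample points.

**Lemma 3.** *Let $4\varepsilon\le\alpha<\rho$ and $K=\mathcal R^\alpha(P)$. If a 1-cycle $z$ of $K$, drawn with straight edges, bounds in $U$, then it bounds in $K$.*

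*Proof.* Let $z=\partial c$ for a singular 2-chain $c$ in $U$. The map $\pi$ is uniformly continuous on the support of $c$. Subdivide $c$ barycentrically, at least once, until the $\pi$-image of each triangle has diameter at most $\varepsilon$. Then $f$ sends the vertices of each triangle to a set of diameter at most $3\varepsilon\le\alpha$, which is a simplex of $K$.

Applying $f$ to vertices, and counting degenerate simplices as $0$, therefore gives a 2-chain of $K$. Its boundary is $\sum_{ab\in z}W_{ab}$, where $W_{ab}$ is the walk from $a$ to $b$ through the $f$-images of the subdivision points of $[a,b]$. It remains to show that $W_{ab}+ab$ bounds.

Let $m$ be the midpoint of $[a,b]$. For $x\in[a,m]$, Lemma 2 gives
$$|f(x)-a|\le\frac\alpha2+\varepsilon+\frac{\alpha^2}{4\rho}\le\alpha .$$
So the first half of $W_{ab}$ can be coned to $a$ in $K$. Likewise the second half can be coned to $b$. These two cones and the simplex $\{a,f(m),b\}$ fill $W_{ab}+ab$. ∎

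The last lemma is needed only for the Euclidean metric. The auxiliary point $w$ is the one chosen in [DFW, Appendix A].

**Lemma 4.** *Let $Q$ be a Euclidean $\delta$-sparse $\delta$-sample of $P$, with $8\varepsilon\le\delta\le\frac2{27}\rho$. Let $q$ be a nearest landmark of a point $c\in M$. Then some $p\in P$ with $|p-c|\le4\varepsilon$ has $q$ as its unique nearest landmark, and satisfies $|p-q|<|c-q|$ if $c\ne q$.*

*Proof.* Put $r=|c-q|$, so that $r\le\delta+\varepsilon\le\frac98\delta\le\frac1{12}\rho$. If $r\le4\varepsilon$, take $p=q$. Otherwise put
$$s=\tfrac{36}{13}\varepsilon,\qquad t=s/r\in(0,1),\qquad w=(1-t)c+tq,\qquad p=f(w).$$
By Lemma 2,
$$|p-w|<\varepsilon+\frac{sr}{\rho}\le\varepsilon+\frac s{12}=\frac{4s}9\le\frac{t\delta}2 .$$
The Voronoi region of $q$ in $\mathbb R^n$ is convex. It contains $c$ and, by sparsity, $B(q,\delta/2)$. Hence it contains $B(w,t\delta/2)$, and $p$ lies in its interior. Finally, $|p-c|<s+\frac49s=4\varepsilon$ and $|p-q|<r-s+\frac49s<r$. ∎

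**Proof of Theorem B.** The cells are connected. In case 1 this was shown in the proof of Theorem A. In case 2, Lemma 4 joins each point $c\neq q$ in the cell of $q$ by an edge to a point of the same cell that is strictly closer to $q$. As $P$ is finite, repeating this step reaches $q$.

Choose the paths $\gamma_p$ inside the cells. In both cases the cell of $q$ lies in $B(q,\delta)$, since the graph metric is at least the Euclidean one. A diamond with $e=ab$ uses only vertices in the cells of $a$ and $b$. So it lies in the convex set $B(a,\alpha+2\delta)\subset U$ and bounds there. By Lemma 3 it bounds in $K$. Apply Lemma 1. ∎

**Remark.** Both groups in Theorem B are isomorphic to $H_1(M)$. Indeed, $U$ deformation retracts to $M$, and drawing simplices straight gives a map $H_1(K)\to H_1(U)$, which is injective by Lemma 3. For surjectivity, cut a loop in $M$ into arcs of diameter at most $\varepsilon$ and apply $f$ to their endpoints. The resulting closed walk in $K$ stays pointwise within $2\varepsilon<\rho$ of the loop, so the two are linearly homotopic in $U$.

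**Corollary 5** ([DFW, Theorem 3.6], in every dimension). *Assume the hypotheses of Lemma 4, let $\alpha\ge8\varepsilon$, and let $\nu$ be a Euclidean nearest-landmark map. Then $\nu(\mathcal R^\alpha(P))$ contains the Delaunay complex of $Q$ restricted to $M$.*

*Proof.* Suppose the Voronoi regions of $q_0,\dots,q_k$ share a point $c\in M$. Lemma 4 gives points $p_i\in P\cap B(c,4\varepsilon)$ with $\nu(p_i)=q_i$. They span a simplex of $\mathcal R^\alpha(P)$. ∎

## 4. Compact sets

For compact $X\subset\mathbb R^n$, let $X^r=\{x:\operatorname{dist}(x,X)\le r\}$. The weak feature size $\operatorname{wfs}(X)$ is the infimum of the positive critical values of the distance to $X$. We use it only through the isotopy lemma ([Gr]; see [CO, §3]):

> If $0<r\le r'<\operatorname{wfs}(X)$, the inclusion $X^r\subseteq X^{r'}$ is a homotopy equivalence.

**Theorem C.** *Let $P\subseteq X$ be a Euclidean $\varepsilon$-sample. Let $\nu:P\to Q$ and $\nu':P\to Q'$ be maps to subsets of $P$ that move points by Euclidean distance at most $\delta$ and $\delta'$ respectively. Suppose*
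$$\alpha\ge2\varepsilon>0,\qquad\alpha'\ge3\alpha+4\delta,\qquad\alpha'+\delta'<\operatorname{wfs}(X).$$
*Put $G=\nu(\mathcal R^\alpha(P))$ and $G'=\nu'(\mathcal R^{\alpha'}(P))$. Then $\nu'$ restricts to a simplicial map $g:G\to G'$, and for all $k$ and all $0<\lambda<\operatorname{wfs}(X)$,*
$$\operatorname{im}\big(g_*:H_k(G)\to H_k(G')\big)\cong H_k(X^\lambda).$$

This contains [DFW, Theorem 4.6] for both metrics. There $\alpha'=4(\alpha+2\delta)$ and $\alpha'+2\delta'\le\operatorname{wfs}(X)-\varepsilon$. The original deduction is short, but it invokes the Rips inference theorem of Chazal and Oudot [CO], which rests on a functorial nerve theorem and the isotopy lemma. We keep the idea of interleaving and need only the isotopy lemma.

*Proof.* Simplices of $G$ have diameter at most $\alpha+2\delta\le\alpha'/2$. So $G\subseteq\mathcal R^{\alpha'}(P)$, and $g$ is defined. Put $r=\alpha+\delta$ and $r'=\alpha'+\delta'$.

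Since $P$ is finite, there is $s\in(\alpha/2,\alpha]$ such that points of $P$ at distance less than $2s$ are at distance at most $\alpha$. Let $F(x)\in|\mathcal R^\alpha(P)|$ have barycentric coordinates proportional to $\max(0,s-|x-p|)$, for $p\in P$. This is the usual partition-of-unity map. It is defined and continuous on $X^\mu$ for any fixed $\mu\in(0,s-\varepsilon)$. Define $s'$ and $F'$ in the same way from $\alpha'$. The map $F'$ is defined on $X^r$, because $r+\varepsilon\le\alpha'/2<s'$.

Let $A:|G|\to\mathbb R^n$ and $A':|G'|\to\mathbb R^n$ fix the vertices and be affine on simplices. If $p\in\sigma\in\mathcal R^\alpha(P)$, then $A$ maps $\nu(\sigma)$ into $B(p,r)\subseteq X^r$. The analogous statement holds for $A'$. So we have maps
$$X^\mu\xrightarrow{\ \nu F\ }|G|\xrightarrow{\ A\ }X^r\xrightarrow{\ \nu'F'\ }|G'|\xrightarrow{\ A'\ }X^{r'} .$$
Straight-line homotopies identify the three composites of consecutive maps.

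1. If $p$ has positive weight in $F(x)$, then both $x$ and $A\nu F(x)$ lie in $B(p,r)\subseteq X^r$. So $A\circ\nu F$ is homotopic to the inclusion. By the isotopy lemma, $A_*$ is surjective.
2. In the same way, $A'\circ\nu'F'$ is homotopic to the inclusion, so $(\nu'F')_*$ is injective.
3. If $y$ lies in a simplex $\tau$ of $G$, every vertex of $\tau$ is within $\alpha'/2<s'$ of $Ay$, and so has positive weight in $F'(Ay)$. Thus $y$ and $F'(Ay)$ lie in a common simplex of $\mathcal R^{\alpha'}(P)$. Applying $\nu'$ gives $g\simeq\nu'F'\circ A$.

So $g_*$ is a surjection onto $H_k(X^r)$ followed by an injection. Its image is isomorphic to $H_k(X^r)\cong H_k(X^\lambda)$. ∎
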